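# A short proof of the sharp total scalar curvature bound, without Ricci flow or Gauss–Bonnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ge, Li and Li, and independently Xu, proved a sharp upper bound for the total scalar curvature of a manifold whose curvature operator is at least that of the unit sphere. Their proofs use the Chern–Gauss–Bonnet formula and, in odd dimensions, Deruelle's existence theorem for expanding Ricci solitons. We give one linear argument for all dimensions. It counts homogeneous harmonic forms on the cone over the manifold, using Cartan's formula, the positivity of a scalar heat kernel, and the first two heat coefficients.

## 1. Introduction

Let $\omega_n$ be the volume of the unit sphere $\mathbb S^n$. Normalize the curvature operator $R$ so that $R=\mathrm{Id}$ on $\mathbb S^n$.

**Theorem** (Ge–Li–Li [GLL], Xu [Xu]). *Let $(M^n,g)$ be a complete, simply connected Riemannian manifold without boundary, with $n\ge3$ and $R\ge \mathrm{Id}$. Then $M$ is compact and*

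$$
\int_M \mathrm{Scal}\;\le\; 2(n-1)\,\omega_n+(n-1)(n-2)\operatorname{Vol}(M)\;\le\; n(n-1)\,\omega_n. \tag{1}
$$

*Equality holds in the last bound if and only if $M$ is isometric to $\mathbb S^n$.*

### Previous work

Under the weaker hypothesis $\sec\ge1$, Petrunin [Ptr] proved $\int_M\mathrm{Scal}\le C(n)$. Jiang and N. Li [JL] refined this to

$$\int_M\big(\mathrm{Scal}-n(n-1)\big)\le C(n)\big(\omega_n-\operatorname{Vol}(M)\big),$$

again with a non-explicit constant. N. Li conjectured that the round sphere maximizes total scalar curvature in this class; see [Li, Conjecture 1.14] and the discussion there.

I know of two proofs of the Theorem: [GLL, Theorem 1.1] and [Xu, Theorem 11.7 and Corollary 11.8]. Both split according to the parity of $n$. For even $n$, one expands the Chern–Gauss–Bonnet integrand in powers of $R-\mathrm{Id}$ and discards the higher terms, which are nonnegative by an argument of Bourguignon–Karcher [BK].

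The hard case is odd $n$, including $n=3$. There both proofs use Deruelle's theorem [De] that the cone over a simply connected manifold with $R>\mathrm{Id}$ is the asymptotic cone of a positively curved expanding Ricci soliton. This nonlinear existence theorem relies in turn on the Ricci flow sphere theorem of Hamilton and Böhm–Wilking [BW].

### What is new

The contribution of this paper is the proof. It uses no nonlinear PDE, sphere theorem or smoothing of the cone, and no Pfaffian, Gauss–Bonnet formula or index theorem. It treats all $n\ge3$ at once, and handles $R\ge\mathrm{Id}$ without first assuming strict inequality.

Let $H_p(z)=\sum z^{a}$, where the sum runs over a basis of the harmonic $p$-forms on the cone that are homogeneous of some order $a\ge0$. The proof has three steps.

1. Cartan's formula gives $\sum_p(-z)^pH_p(z)=1-z^2$.
2. Every linear inequality satisfied by the traces $\operatorname{tr}\Lambda^pU$ of all rotations $U$ is also satisfied by the numbers $H_p(z)$.
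3. An elementary lower bound for $\det(1-zU)$ then gives

$$
(1-z)^nH_0(z)+z(1-z)^{n-2}\big((n+1)H_0(z)-H_1(z)\big)\le 1+z,\qquad 0<z<1. \tag{2}
$$

Inequality (2) appears to be new. Its limit as $z\to1$ is the first inequality in (1).

The techniques have classical sources. Separation of variables for forms on cones is as in Cheeger [Ch]. Step 1 imitates the exactness of the polynomial de Rham complex, and plays the role of the McKean–Singer cancellation [MS]. Step 2 lifts a heat equation to a frame bundle, as in [BGV, Chapter 5]. For the relation between vertical diffusions and Weitzenböck terms, see [ELL].

### Standard facts used

We use the Bonnet–Myers theorem, Bishop's volume comparison with its equality case, and the following three textbook facts.

**(A) The Weitzenböck formula** ([Po], [Pe, Chapter 9]). On a Riemannian manifold, let $\xi_\alpha$ be an orthonormal eigenbasis of the curvature operator at a point, with eigenvalues $\kappa_\alpha$. Regard 2-forms as skew endomorphisms, so that the unit form $e_i\wedge e_j$ sends $e_i\mapsto e_j$ and $e_j\mapsto-e_i$. Let them act on forms as derivations. Then

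$$
\Delta:=d\delta+\delta d=\nabla^*\nabla+K,\qquad K=-\sum_\alpha\kappa_\alpha\,\xi_\alpha^2 .
$$

On functions $K=0$, and on 1-forms $K=\mathrm{Ric}$. If all $\kappa_\alpha\ge0$, then $K\ge0$.

**(B) Positivity of scalar heat kernels.** Let $L$ be a real scalar second-order operator on a closed manifold, with smooth coefficients, positive definite principal symbol and $L1=0$. The initial value problem for $\partial_sf+Lf=0$ has a unique solution, given by a smooth kernel. This kernel is nonnegative, by the maximum principle.

**(C) The first two heat coefficients** ([Gi, §4.1]). Let $\nabla$ be a metric connection on a Euclidean vector bundle of rank $m$ over a closed manifold $M^n$, and let $K$ be a smooth symmetric endomorphism. As $s\downarrow0$,

$$
\operatorname{Tr}e^{-s(\nabla^*\nabla+K)}=(4\pi s)^{-n/2}\left(m\operatorname{Vol}(M)+s\int_M\Big(\frac m6\,\mathrm{Scal}-\operatorname{tr}K\Big)+O(s^2)\right).
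$$

## 2. Harmonic forms on the cone

Let $M$ be as in the Theorem. It is compact by Bonnet–Myers, and orientable because it is simply connected. Put $N=n+1$, and let $C=(0,\infty)\times M$ with the metric $dr^2+r^2g$.

The vector field $X=r\partial_r$ satisfies $\nabla X=\mathrm{Id}$. The curvature operator of $C$ vanishes on $dr\wedge T^*M$ and equals $r^{-2}(R-\mathrm{Id})$ on $\Lambda^2T^*M$. In particular it is nonnegative. The scalar curvature of $C$ along $r=1$ is

$$S=\mathrm{Scal}-n(n-1).$$

Let $W\to M$ be the restriction of $T^*C$ to $r=1$, with the connection induced from $C$. It is an oriented Euclidean bundle of rank $N$. For $0\le p\le N$, define

$$A_p=\nabla^*\nabla+K\quad\text{on sections of }\Lambda^pW\to M.$$

Here derivatives are taken only along $M$, and $K$ is the Weitzenböck term of $C$ at $r=1$. By (A), $A_p$ is a nonnegative self-adjoint elliptic operator on the closed manifold $M$.

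Extend each smooth section $\phi$ of $\Lambda^pW$ to $C$ by radial parallel transport. We call $r^b\phi$ a *homogeneous form of order $b$*.

The curvature tensor of $C$ vanishes on $\partial_r$, so $\nabla_Y\phi$ is again radially parallel for every vector field $Y$ on $M$. Hence $d$ and $\delta$ lower the order by one, while the contraction $\iota_X$ raises it by one.

For a local orthonormal frame $e_i$ of $(M,g)$ we have $\nabla_{e_i}e_i=\nabla^M_{e_i}e_i-r\partial_r$. The rough Laplacian of $C$ is therefore

$$
-\nabla_{\partial_r}\nabla_{\partial_r}-\frac nr\nabla_{\partial_r}-\frac1{r^2}\sum_i\Big(\nabla_{e_i}\nabla_{e_i}-\nabla_{\nabla^M_{e_i}e_i}\Big),
$$

and (A) gives

$$
\Delta(r^b\phi)=r^{b-2}\big(A_p-b(b+n-1)\big)\phi. \tag{3}
$$

Choose an orthonormal eigenbasis $\phi_{p,j}$ of $A_p$, and write its eigenvalues as

$$\lambda_{p,j}=a_{p,j}(a_{p,j}+n-1),\qquad a_{p,j}\ge0.$$

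By (3), the forms $h_{p,j}=r^{a_{p,j}}\phi_{p,j}$ are harmonic, meaning that $\Delta h_{p,j}=0$. For $s>0$ and $0<z<1$, set

$$
Z_p(s)=\operatorname{Tr}e^{-sA_p}=\sum_je^{-s\lambda_{p,j}},\qquad H_p(z)=\sum_jz^{a_{p,j}}.
$$

The second series converges, since by (C) the eigenvalue counting function of $A_p$ grows at most polynomially.

The two series are related by the classical subordination integral

$$
e^{-\nu}=\int_0^\infty e^{-\sigma\nu^2}\,d\mu(\sigma)\quad(\nu\ge0),\qquad d\mu(\sigma)=\frac{e^{-1/(4\sigma)}}{\sqrt{4\pi}\,\sigma^{3/2}}\,d\sigma .
$$

Put $\beta=(n-1)/2$, so that $(a_{p,j}+\beta)^2=\lambda_{p,j}+\beta^2$. Taking $\nu=t(a_{p,j}+\beta)$ and summing over $j$ gives

$$
e^{-\beta t}H_p(e^{-t})=\int_0^\infty e^{-\beta^2t^2\sigma}\,Z_p(t^2\sigma)\,d\mu(\sigma),\qquad t>0. \tag{4}
$$

## 3. An identity

**Lemma 1.** *For $0<z<1$ we have $\displaystyle\sum_{p=0}^N(-z)^pH_p(z)=1-z^2$.*

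*Proof.* The forms $r^{2k}h_{p,j}$, with $k=0,1,2,\dots$, are linearly independent. Let $\mathcal P$ be the space of their finite linear combinations. (For $M=\mathbb S^n$, this is the space of polynomial forms on $\mathbb R^N$.) By (3),

$$
\Delta(r^{2k}h_{p,j})=-2k\,(2a_{p,j}+2k+n-1)\,r^{2k-2}h_{p,j}, \tag{5}
$$

and the coefficient is nonzero for $k\ge1$.

*Claim: if $\eta$ is homogeneous of order $b\ge-1$ and $\Delta\eta\in\mathcal P$, then $\eta\in\mathcal P$.*

Indeed, $\Delta\eta$ is a combination of basis elements of order $b-2$. By (5), after subtracting from $\eta$ an element of $\mathcal P$ of order $b$, we may assume $\Delta\eta=0$. If now $\eta=r^b\phi\ne0$, then (3) shows that $\phi$ is an eigensection of $A_p$ with eigenvalue $b(b+n-1)$. This eigenvalue is nonnegative, and $b+n-1\ge n-2>0$, so $b\ge0$. Thus $\eta$ is a combination of those $h_{p,j}$ with $a_{p,j}=b$. This proves the Claim.

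We next show that $\mathcal P$ is preserved by $d$, $\delta$ and $\iota_X$. Let $D$ be $d$ or $\delta$, let $\eta=r^{2k}h_{p,j}$, and use induction on $k$. The form $D\eta$ is homogeneous of order at least $-1$, and $\Delta D\eta=D\Delta\eta$. By (5), this last form is zero if $k=0$, and lies in $\mathcal P$ by induction if $k\ge1$. The Claim gives $D\eta\in\mathcal P$. The statement for $\iota_X$ follows from $r^2\mathcal P\subset\mathcal P$ and

$$2\,\iota_X\eta=r^2\delta\eta-\delta(r^2\eta).$$

Give a $p$-form of order $b$ the *weight* $w=b+p$. The part $\mathcal P_w$ of $\mathcal P$ of weight $w$ is finite-dimensional, and is preserved by $d$ and $\iota_X$. Since $\nabla X=\mathrm{Id}$, Cartan's formula gives, for a $p$-form $\eta\in\mathcal P_w$,

$$
(d\iota_X+\iota_Xd)\eta=\mathcal L_X\eta=\nabla_X\eta+p\eta=w\eta .
$$

So for $w>0$ the complex $(\mathcal P_w,d)$ is exact and has Euler characteristic $0$. The complex $\mathcal P_0$ consists of the constant functions and has Euler characteristic $1$. Multiplying by $z^w$ and summing over $w$, we obtain

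$$
1=\sum_{p,j,k}(-1)^pz^{p+a_{p,j}+2k}=\frac1{1-z^2}\sum_p(-z)^pH_p(z),
$$

where all sums converge absolutely. ∎

## 4. A positivity principle

For $U\in SO(N)$, let $\chi_p(U)$ be the trace of $U$ on $\Lambda^p\mathbb R^N$.

**Lemma 2.** *Let $c_0,\dots,c_N$ be real numbers such that $\sum_pc_p\chi_p(U)\ge0$ for all $U\in SO(N)$. Then $\sum_pc_pH_p(z)\ge0$ for all $0<z<1$.*

*Proof.* By (4), it suffices to show that $\sum_pc_pZ_p(s)\ge0$ for all $s>0$. We will express all the $Z_p$ through a single scalar heat kernel.

Let $F$ be the closed manifold of orientation-preserving isometries $u:\mathbb R^N\to W_x$, $x\in M$. Give it the measure $dx\,dU$, where $dU$ is the Haar probability measure on the fibres. A section $\phi$ of $\Lambda^pW$ corresponds to the function

$$f:F\to\Lambda^p\mathbb R^N,\qquad f(u)=u^{-1}\phi(x),$$

which satisfies $f(uU)=U^{-1}f(u)$.

Under this correspondence, $\nabla_Y$ becomes differentiation along the horizontal lift $\widetilde Y$. The action of a skew endomorphism $\xi$ of $W_x$ becomes differentiation along the vector field $\widetilde\xi$ on the fibre $F_x$ whose flow is $u\mapsto e^{-t\xi}u$.

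Let $\kappa_\alpha\ge0$ and $\xi_\alpha$ be as in (A), for the cone at $r=1$. On $p$-forms we have $-\sum_\alpha\xi_\alpha^2=p(N-p)$, as one checks using the basis $e_i\wedge e_j$. Hence, for $\varepsilon>0$, the operator $A_p+\varepsilon p(N-p)$ acts on each component of $f$ by the scalar operator

$$
L=-\sum_i\Big(\widetilde{e_i}^{\,2}-\widetilde{\nabla^M_{e_i}e_i}\Big)-\sum_\alpha(\kappa_\alpha+\varepsilon)\,\widetilde{\xi_\alpha}^{\,2}.
$$

This operator does not depend on $p$. Its coefficients are smooth, because the last sum is a contraction with the curvature operator plus $\varepsilon\,\mathrm{Id}$, and can be written in any local orthonormal frame of $\Lambda^2W$. Its principal symbol is positive definite, because $\kappa_\alpha+\varepsilon>0$ and the vectors $\widetilde{e_i},\widetilde{\xi_\alpha}$ span $TF$. By (B), it has a heat kernel $q_s(u,v)\ge0$.

By uniqueness, the heat flow of $A_p+\varepsilon p(N-p)$ sends $f$ to

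$$
f_s(u)=\int_Fq_s(u,v)f(v)\,dv=\int_M\left(\int_{SO(N)}q_s(u,v_yU)\,U^{-1}\,dU\right)f(v_y)\,dy,
$$

where $v_y$ is any frame over $y$. The inner integral is therefore the heat kernel of $A_p+\varepsilon p(N-p)$, written in the frames $u$ and $v_y$. Integrating its trace over the diagonal gives

$$
e^{-s\varepsilon p(N-p)}Z_p(s)=\int_M\int_{SO(N)}q_s(v_x,v_xU)\,\chi_p(U^{-1})\,dU\,dx .
$$

Thus $\sum_pc_p\,e^{-s\varepsilon p(N-p)}Z_p(s)\ge0$. Now let $\varepsilon\downarrow0$. ∎

## 5. Proof of the Theorem

**Proof of (2).** Fix $0<z<1$. Let $U\in SO(N)$ have rotation angles $\theta_1,\dots,\theta_{\lfloor N/2\rfloor}$. If $N$ is odd, the remaining eigenvalue is $1$. The numbers $y_i=2-2\cos\theta_i$ are nonnegative and have sum $N-\operatorname{tr}U$. Therefore

$$
\det(1-zU)=(1-z)^N\prod_i\Big(1+\frac{z\,y_i}{(1-z)^2}\Big)\ge(1-z)^N+z(1-z)^{N-2}(N-\operatorname{tr}U).
$$

In terms of the functions $\chi_p$, this reads

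$$
\sum_p(-z)^p\chi_p\ge(1-z)^N\chi_0+z(1-z)^{N-2}(N\chi_0-\chi_1).
$$

By Lemma 2 we may replace each $\chi_p$ by $H_p(z)$. By Lemma 1 the left side then equals $1-z^2$. Dividing by $1-z$ gives (2).

**The limit $z\to1$.** The bundle $W$ has rank $N$, and $\operatorname{tr}K=S$ on $W$. So the terms $\mathrm{Scal}/6$ in (C) cancel in $NZ_0-Z_1$, and as $s\downarrow0$,

$$
(4\pi s)^{n/2}Z_0(s)\to\operatorname{Vol}(M),\qquad (4\pi s)^{(n-2)/2}(NZ_0-Z_1)(s)\to\frac1{4\pi}\int_MS. \tag{6}
$$

Let $(Z,H,\ell)$ be either $(Z_0,H_0,n)$ or $(NZ_0-Z_1,\,NH_0-H_1,\,n-2)$. The function

$$B(s)=(4\pi s)^{\ell/2}e^{-\beta^2s}Z(s)$$

has the limit $B(0^+)$ given in (6). It is bounded on $(0,\infty)$, since $\beta>0$ and each $Z_p$ is positive and decreasing. By (4) and dominated convergence, as $t\downarrow0$,

$$
t^\ell e^{-\beta t}H(e^{-t})=\int_0^\infty\frac{B(t^2\sigma)}{(4\pi\sigma)^{\ell/2}}\,d\mu(\sigma)\;\longrightarrow\;B(0^+)\,\frac{\Gamma\big(\frac{\ell+1}2\big)}{\pi^{(\ell+1)/2}}=\frac{2B(0^+)}{\omega_\ell}.
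$$

Here the limiting integral is evaluated by the substitution $\tau=1/(4\sigma)$.

Now put $z=e^{-t}$ in (2) and let $t\downarrow0$. Since $1-z\sim t$, we get

$$
\frac{2\operatorname{Vol}(M)}{\omega_n}+\frac1{2\pi\,\omega_{n-2}}\int_MS\le2 .
$$

Since $2\pi\,\omega_{n-2}=(n-1)\,\omega_n$, this says

$$
\int_M\big(\mathrm{Scal}-n(n-1)\big)\le2(n-1)\big(\omega_n-\operatorname{Vol}(M)\big),
$$

which is the first inequality in (1).

**The second inequality and rigidity.** This last step is as in [GLL]. Since $\mathrm{Ric}\ge(n-1)g$, Bishop's theorem gives $\operatorname{Vol}(M)\le\omega_n$, with equality if and only if $M$ is isometric to $\mathbb S^n$. As $(n-1)(n-2)>0$, this is exactly the second inequality in (1), together with its equality case. In particular, $\int_M\mathrm{Scal}=n(n-1)\omega_n$ forces $M$ to be isometric to $\mathbb S^n$, and $\mathbb S^n$ attains this value. ∎
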